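\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
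\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}}

\title[Non-reductive homogeneous manifolds]{Non-reductive Homogeneous Pseudo-Riemannian Manifolds: Dimension Four, Dimension Five, and Finite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 53C50}

\begin{document}

\begin{abstract}
The non-reductive homogeneous pseudo-Riemannian manifolds $G/H$ of dimension at most four are classified with no connectedness assumption on $G$ or $H$. There are eleven types. Three are missing from the list of Fels and Renner, and each of these three comes from the full isometry group of a metric on $\R^4$. In dimension five, a simply connected non-reductive space of a connected group is diffeomorphic to $\R^5$, except for exactly three Lie algebra pairs, which give $S^2\times\R^3$. In every dimension and signature, a homogeneous pseudo-Riemannian manifold of finite volume is reductive. On the other hand, a non-reductive one can be the product of a line and a compact simply connected manifold.
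\end{abstract}

\maketitle

\section{Introduction}

One calls $G/H$ \emph{reductive} when the Lie algebra $\h$ of $H$ has an $\Ad(H)$-invariant complement in the Lie algebra $\g$ of $G$. This property provides a canonical connection \cite{KN}, and most work on homogeneous metrics assumes it. It is automatic for Riemannian metrics and can fail for indefinite ones. We study when it fails and what the failure implies about the manifold.

Fels and Renner \cite{FR} treated low dimensions by Cartan's method. For connected $H$ they found no non-reductive space of dimension three, and they gave a list of eight types, A1--A5 and B1--B3, in dimension four. They also proved that the simply connected spaces of these types are diffeomorphic to $\R^4$. Their list underlies later work such as \cite{The,CSV}, and it is quoted in the recent structure theory of neutral homogeneous four-manifolds \cite{CGV}. Komrakov's tables \cite{Kom} cover all four-dimensional pairs, reductive or not, so no four-dimensional pair below is claimed to be new in itself. In higher dimensions, compact homogeneous Lorentz manifolds are known to be reductive under their connected isometry groups \cite{Gu}. For arbitrary signature, Baues, Globke and Zeghib \cite{BGZ} obtained strong restrictions on the isometry algebras of spaces of finite volume.

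We strengthen the results of \cite{FR} in three ways. In section 4 we remove the connectedness hypothesis and give an independent classification in dimension four, which shows that three pairs must be added to the list. In section 5 we find all five-dimensional pairs for which the Euclidean topology fails. In section 6 we prove that non-reductive spaces have infinite volume in all dimensions and signatures. The examples of section 7 show the limits of these results. Statements in \cite{FR} are cited by their numbers in the arXiv version.

\section{The Classification and the Global Theorems}

A \emph{homogeneous pseudo-Riemannian manifold} $(G/H,\eta)$ is a connected manifold on which a Lie group $G$ acts effectively, transitively and isometrically. Neither $G$ nor $H$ need be connected. Signatures are taken up to the sign of $\eta$.

A \emph{metric pair} of dimension $n$ is a Lie algebra pair $(\g,\h)$ with a non-degenerate symmetric form $\eta$ on the $n$-dimensional space $V=\g/\h$, such that $\h$ acts on $V$ faithfully and by skew maps. A \emph{complement} always means a vector space complement to $\h$ in $\g$. The pair is \emph{reductive} if there is an $\h$-invariant complement.

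Let $w_+,w_-$ be the standard basis of $\R^2$. Let $E,D,F$ be the basis of $\Sl_2=\Sl(2,\R)$ with $Ew_-=w_+$, $Fw_+=w_-$, $Ew_+=Fw_-=0$ and $D=[E,F]$. Let $\Delta\in\gl_2=\gl(2,\R)$ be the identity. For $\kappa=0,1$, let $\fn_\kappa=\R^2\oplus\R Z$, where $Z$ is central and $[w_+,w_-]=\kappa Z$. The algebra $\gl_2$ acts on $\fn_\kappa$, by the trace on $Z$. Consider the following pairs.
\[
\begin{array}{l|l|l}
 &\g&\text{basis of }\h\\ \hline
\mathbf{A1}&\Sl_2\oplus\spn\{y,e\},\quad [y,e]=e&E+e\\
\mathbf{A2}&\spn\{Y,X,e_1,e_2,e_3\},\quad\alpha\in\R&X\\
\mathbf{A3}&\spn\{\Delta,F-\epsilon E\}\ltimes\fn_1,\quad\epsilon=\pm1&w_+\\
\mathbf{A4}&\Sl_2\ltimes\fn_1&w_+,\ E-Z\\
\mathbf{A5}&\gl_2\ltimes\fn_1&w_+,\ E-Z,\ D+\Delta\\
\mathbf{B1}&\Sl_2\ltimes\R^2&E\\
\mathbf{B2}&\Sl_2\ltimes\fn_1&w_+,\ E+Z\\
\mathbf{B3}&\Sl_2\ltimes\fn_0&E,\ w_++Z\\ \hline
\mathbf{B4}&\gl_2\ltimes\R^2&E,\ D+\Delta\\
\mathbf{B5}&\gl_2\ltimes\fn_1&w_+,\ E+Z,\ D+\Delta\\
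\mathbf{B6}&\gl_2\ltimes\fn_0&E,\ w_++Z,\ D+\Delta
\end{array}
\]
In A2 we have $[X,e_3]=e_2$ and $[X,e_2]=e_1$, the vectors $X,e_1,e_2,e_3$ are eigenvectors of $\ad Y$ with eigenvalues $1,\alpha+1,\alpha,\alpha-1$, and the other brackets vanish. The first eight rows are the pairs of \cite{FR} in different bases.

\begin{theorem}\label{four}
Let $(G/H,\eta)$ be a homogeneous pseudo-Riemannian manifold of dimension $n$. If $n\le3$, then $G/H$ is reductive. If $n=4$, then $G/H$ is non-reductive if and only if $(\g,\h)$ is isomorphic to one of A1--A5, B1--B6, and in that case its universal cover is diffeomorphic to $\R^4$.

The pairs A1--A3 admit both Lorentz metrics and metrics of signature $(2,2)$. The pairs A4 and A5 admit only Lorentz metrics, and B1--B6 only metrics of signature $(2,2)$.
\end{theorem}

The last three pairs correspond to special parameter values in Subcases 1.3 and 1.4 of the proof of \cite[Theorem 2.3]{FR}. They are needed even when $G$ is required to be the whole isometry group, so they must also be added to \cite[Theorem 2.4(ii)]{FR}.

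\begin{theorem}\label{full}
Each of B4, B5, B6 is the pair of the full isometry group of a homogeneous metric on $\R^4$.
\end{theorem}

For dimension five, let $W=\R^3$ and
\[
Q=\{(\xi,x)\in W^*\oplus W:\ \xi(x)=1\}.
\]
This quadric is diffeomorphic to $S^2\times\R^3$, and the quadratic form $\xi(x)$ induces on it a metric of signature $(3,2)$. The group $GL(W)\ltimes\Lambda^2W$ acts isometrically, with $\omega\in\Lambda^2W$ acting by $(\xi,x)\mapsto(\xi,x+\iota_\xi\omega)$. Let \textbf{C1}, \textbf{C2}, \textbf{C3} be the pairs defined by the transitive actions on $Q$ of
\[
(\so(3)\oplus\R\,\mathrm{Id})\ltimes\Lambda^2W,\qquad \Sl(3,\R)\ltimes\Lambda^2W,\qquad \gl(3,\R)\ltimes\Lambda^2W.
\]
These algebras have dimensions $7$, $11$ and $12$.

\begin{theorem}\label{five}
The pairs C1--C3 are non-reductive. For every other non-reductive metric pair of dimension five, a Levi factor of $\g$ is a possibly empty sum of copies of $\Sl(2,\R)$.

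Let $(G/H,\eta)$ be simply connected, non-reductive and five-dimensional, with $G$ connected. Then $G/H$ is diffeomorphic to $S^2\times\R^3$ if its pair is one of C1--C3, and to $\R^5$ otherwise.
\end{theorem}

In general dimension, what remains of the Euclidean topology is non-compactness.

\begin{theorem}\label{vol}
Let $(G/H,\eta)$ be a homogeneous pseudo-Riemannian manifold of any dimension and signature. Suppose that it has finite volume, or that $\eta(X,X)$ is a bounded function for every Killing field $X\in\g$. Then $G/H$ is reductive. In particular, no non-reductive homogeneous pseudo-Riemannian manifold is compact.

There is a non-reductive one, with $G$ and $H$ connected, that is diffeomorphic to $(S^3)^4\times\R$.
\end{theorem}

\section{An Algebraic Approach to Reductivity}

Fix a metric pair. Write $\bar x$ for the class in $V$ of $x\in\g$, and put $\langle x,y\rangle=\eta(\bar x,\bar y)$. Let $A$ be the algebraic group of automorphisms of $\g$ that preserve $\h$ and $\eta$. For a homogeneous manifold, $A$ contains $\Ad(H)$.

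\begin{lemma}\label{embed}
There is an $A$-equivariant linear embedding $x\mapsto(\Lambda(x),\bar x)$ of $\g$ in $\so(V)\oplus V$ such that $\Lambda|_\h$ is the isotropy representation.
\end{lemma}

\begin{proof}
Use Nomizu's map for the Levi-Civita connection \cite[Ch.~X]{KN},
\[
2\eta(\Lambda(x)\bar y,\bar z)=\langle[x,y],z\rangle-\langle[y,z],x\rangle+\langle[z,x],y\rangle .
\]
The right side is skew in $y,z$, vanishes for $y\in\h$, and equals $2\langle[x,y],z\rangle$ for $x\in\h$. Injectivity follows because $\h$ acts faithfully.
\end{proof}

We may therefore regard $\Lie(A)$ as an algebraic subalgebra of $\so(V)$ that contains $\h$ as an ideal. We write $Xy$ for the action of $X\in\Lie(A)$ on $y\in\g$, and $V^X$, $\g^X$ for the kernels of $X$. Invariant complements correspond to equivariant projections $\g\to\h$. These are the solutions of a linear system, so their existence can be tested after complexification.

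\begin{lemma}\label{unip}
Let $B\subset A$ be an algebraic subgroup, and let $\fu$ be the Lie algebra of its unipotent radical. If there is a $\fu$-invariant complement, then there is a $B$-invariant complement.
\end{lemma}

\begin{proof}
The $\fu$-equivariant projections form a non-empty affine space. The group $B$ acts on it through a reductive quotient, and so has a fixed point by complete reducibility.
\end{proof}

Let $\fa$ be the smallest algebraic subalgebra containing $\h$. We use the standard facts \cite{OV} that $[\fa,\fa]\subset\h$ and that $\fa=\fl\ltimes\fu$, where $\fl$ acts completely reducibly and $\fu$ is the unipotent radical. By Lemma \ref{unip}, \emph{the pair is reductive if and only if there is a $\fu$-invariant complement}.

The \emph{type} of a nilpotent element of $\so(V)$ is its list of Jordan block sizes on $V$. Recall that skew maps have even rank. We also use Morozov's lemma \cite[Ch.~VIII, \S11, Lemma 6]{Bou}: in any finite-dimensional real or complex Lie algebra $\g$, an element $X\ne0$ with $X\in(\ad X)^2\g$ is the element $E$ of an $\Sl_2$-triple. The next lemma holds over $\R$ and over $\C$.

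\begin{lemma}\label{nil}
Let $n\le5$.
\begin{enumerate}
\item[(i)] A subspace $P\subset\so(V)=\Lambda^2V$ lies in $\Lambda^2(PV)$. If $P(PV)=0$, then $\dim P\le1$.
\item[(ii)] Let $X\in\Lie(A)$ have type $(3,1,\dots,1)$. If $V^X$ is spanned by $X^2V$ and the image of $\g^X$, then there is an $X$-invariant complement.
\item[(iii)] Let $X\in\Lie(A)$ have type $(2,2)$ or $(2,2,1)$. Then either $X^2\g=0$, or $X\in\h$ and $X\in(\ad X)^2\g$.
\item[(iv)] If $X$ spans $\h$, the pair is non-reductive if and only if $X\in[X,\g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is linear algebra. If $P(PV)=0$, then $PV$ is totally null, so it has dimension at most two.

(ii) We have $X^3=0$ on $\Lambda^2V\oplus V$, hence on $\g$. Take $y,Xy,X^2y$ with $X^2\bar y\neq0$, and complete them by elements of $\g^X$.

(iii) The operator $X^2$ kills $V$ and maps $\so(V)$ onto the line through $X$. Apply Lemma \ref{embed}.

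(iv) An invariant complement is the kernel of a functional $f$ with $f(X)=1$ and $f([X,\g])=0$.
\end{proof}

\section{The Computations in Dimension Four}

We prove the algebraic part of Theorem \ref{four}. Let $n\le3$. The unipotent radical of $\Lie(A)$ is zero, or else $n=3$ and it is spanned by an element of type $(3)$. Lemmas \ref{nil}(ii) and \ref{unip} give an $A$-invariant complement. From now on $n=4$.

\case{The listed pairs.}
In A1--A3 the generator $X$ of $\h$ has type $(3,1)$, so it preserves forms of both signatures. It lies in $[X,\g]$, so these pairs are non-reductive.

In the other pairs, let $\fu$ be the abelian algebra spanned by the listed generators other than $D+\Delta$. Suppose that $\dim\fu=2$. Then $V=\R\bar F\oplus\fu\bar F\oplus\R\bar Z$, and the equation $XX'\bar F=-q(X,X')\bar Z$ defines a non-degenerate symmetric form $q$ on $\fu$. It is definite for A4 and A5 and indefinite otherwise. An invariant metric is given by $\eta(\bar F,\bar Z)=1$ and $\eta(X\bar F,X'\bar F)=q(X,X')$, all other products being zero. The pairs B1 and B4 are transitive subpairs of B6 and inherit its metric.

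The algebra $\fu$ contains an element of type $(2,2)$ exactly in the cases B1--B6. There is no such element in $\so(3,1)$, while every two-dimensional unipotent subalgebra of $\so(2,2)$ contains one. This proves the claims about signatures.

An invariant complement would contain $[\fu,F]$. If $\h=\fu$, this is because $\fu$ is abelian. Otherwise it is because $F$ spans the $(-2)$-eigenspace of $\ad(D+\Delta)$. But $[\fu,[\fu,F]]$ contains a non-zero element of $\h$, namely $E$ or $w_+$. So all the listed pairs are non-reductive.

\case{Reduction to the Lie algebra pair.}
Write $\so(V_\C)=\Sl(2,\C)\oplus\Sl(2,\C)$, with standard bases $E_i,D_i,F_i$, acting on $V_\C=\C^2\otimes\C^2$. Put $v_0=w_-\otimes w_-$.

\begin{lemma}\label{shape}
Let $\fc=\fl\ltimes\fu$ be an algebraic subalgebra of $\Lie(A)$ with unipotent radical $\fu$, and suppose that there is no $\fu$-invariant complement. Then, up to conjugation, $0\ne\fu_\C\subset\spn\{E_1,E_2\}$, and either $\fl=0$ or $\fl_\C=\C(aD_1+bD_2)$ with $a,b$ odd integers. If $\dim\fu=2$, then for some $i$ we have $E_i\in\h_\C$ and $E_i\in(\ad E_i)^2\g_\C$.
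\end{lemma}

\begin{proof}
The connected complex group with Lie algebra $\fl_\C$ does not contain $-1\in SO(V_\C)$. Otherwise, by Lemma \ref{embed}, the $(-1)$-eigenspace of this element in $\g_\C$ would be an invariant complement. Hence $\fl_\C$ contains neither a simple factor nor a Cartan subalgebra of $\so(V_\C)$.

As $\fu\ne0$, the projection of $\fc_\C$ to one factor lies in a Borel subalgebra. It follows that $\fl_\C$ is toral of dimension at most one and that $\fc_\C$ is solvable. This gives the normal form, with $a,b$ coprime integers. Both are odd because $\exp(\pi i(aD_1+bD_2))=(-1)^{a+b}$.

Let $\dim\fu=2$, and choose $y\in\g_\C$ with $\bar y=v_0$. If $E_1^2y=E_2^2y=0$, then
\begin{equation}\label{cyc}
y,\quad E_1y,\quad E_2y,\quad E_1E_2y
\end{equation}
span an invariant complement. So some $E_i^2y\ne0$, and Lemma \ref{nil}(iii) applies.
\end{proof}

If the pair is non-reductive, then so is $G/H$. Conversely, let $G/H$ be non-reductive. By Lemma \ref{unip}, we can apply Lemma \ref{shape} to $\fc=\Lie(A)$, in which $\h$ is a non-zero ideal. If $\fu\subset\h$, the pair is non-reductive. Otherwise $\h\subset\fu$, because each element of $\fc\setminus\fu$ acts invertibly on $\fu$. Then $\dim\h=1$ and $\dim\fu=2$. So $\h_\C=\C E_i$ with $E_i\in[E_i,\g_\C]$, and again the pair is non-reductive.

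It remains to classify the non-reductive pairs. Apply Lemma \ref{shape} to $\fa=\fl\ltimes\fu$. If $\fl=0$, then $\h=\fu$. If $\fl\neq0$, then $\fu=[\fa,\fa]\subset\h$, and so $\h=\fa$. This leaves three cases.

\case{Case 1: $\h=\fu=\R X$.}
By Lemma \ref{nil}(iv), there is $Y$ with $[Y,X]=X$.

Suppose first that $X\in(\ad X)^2\g$. Then $X=E$ lies in a subalgebra $\Sl_2$, and $\g=\Sl_2\oplus P$ for a two-dimensional module $P$. Since $X$ has even rank on $V$, the module $P$ is the standard one. Then $[P,P]$ is a trivial submodule, so it is zero. This is B1.

Suppose now that $X\notin(\ad X)^2\g$. Then $\bar Y\in V^X\setminus XV$, so $X$ has type $(3,1)$ and $(\ad X)^2$ has rank one. Let $\ad Y=S+N$ be the Jordan decomposition. The hyperplane $\ker(\ad X)^2$ is $S$-invariant. Choose an eigenvector $e_3$ of $S$ outside it, and call its eigenvalue $\alpha-1$. Put $e_2=[X,e_3]$ and $e_1=[X,e_2]$. Then $[X,e_1]=0$, and $Y,X,e_1,e_2,e_3$ is a basis with $S$-eigenvalues $0,1,\alpha+1,\alpha,\alpha-1$. The vector $v=[e_3,e_2]$ has eigenvalue $2\alpha-1$, and
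\[
[e_3,e_1]=[X,v],\qquad [e_2,e_1]=[X,[X,v]].
\]
The derivation $N$ kills $X$ and $Y$, so it is determined by $Ne_3$. Comparing eigenvalues, we find that $N=0$ unless $\alpha\in\{1,2\}$, and that $v=0$ unless $\alpha\in\{0,\frac12,1,2\}$. When $N$ and $v$ both vanish, the pair is A2.

\smallskip\noindent\emph{Subcase $\alpha=0$.} Here $v=ce_3$. If $c\ne0$, the $e_i$ span an ideal isomorphic to $\Sl_2$. Its centralizer is a complementary ideal isomorphic to $\spn\{Y,X\}$. The component of $X$ in $\Sl_2$ is non-zero and nilpotent, and its other component spans the derived algebra of the centralizer. This is A1.

\smallskip\noindent\emph{Subcase $\alpha=\frac12$.} Here $v=cY$. The Jacobi identity for $e_3,e_2,e_1$ reads $\frac52ce_1=0$, so $v=0$.

\smallskip\noindent\emph{Subcase $\alpha=2$.} Here $v=ce_1$, and replacing $e_3$ by $e_3-cX$ makes $v=0$. We have $Ne_3=c'X$, and $0=N[e_3,e_2]=c'e_1$ gives $N=0$.

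\smallskip\noindent\emph{Subcase $\alpha=1$.} Now $\g=\g_0\ltimes\fn_1$, where $\g_0=\spn\{Y,e_3\}$ acts on the plane $\g_1=\spn\{X,e_2\}$ with $\g_0X=\g_1$. Since $\ad Y$ is nilpotent on $\g_0$, we have $[Y,e_3]\in\R Y$. Since $Y$ has trace $2$ on $\g_1$, this bracket is zero. Hence $Y$ is the identity on $\g_1$, and $\g_0=\spn\{\Delta,C\}$ with $C$ traceless. Scale $C$ so that $C^2=-\epsilon$ with $\epsilon\in\{0,\pm1\}$. In the basis $X,CX$ of $\g_1$ we obtain A3 if $\epsilon\ne0$, and A2 if $\epsilon=0$.

\case{Case 2: $\h=\fu$ has dimension two.}
By Lemma \ref{shape}, we may assume that $E_1=E$ belongs to an $\Sl_2$-triple in $\g_\C$. The space $\g_\C$ is spanned by $\h_\C$ and the vectors \eqref{cyc}. So $[E,\g_\C]$ has the basis $E_1y,E_1^2y,E_1E_2y$. Consequently $\g_\C=\Sl(2,\C)\oplus\C^2\oplus\C Z$ as a module. Moreover $[\C^2,\C^2]\subset\C Z$, and $Z$ acts on $\C^2$ by a scalar.

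Since $E_2$ commutes with $E$, we have $E_2=aE+bw_++cZ$. The element $E$ has rank two on $V_\C$, so $w_+\notin\h_\C$, and thus $c\ne0$. From $\tr\ad E_2=0$ it follows that $Z$ is central. Faithfulness then gives $b\ne0$. A real Levi factor of $\g$ has a non-trivial two-dimensional real module, so $\g\cong\Sl_2\ltimes\fn_\kappa$.

If $\kappa=0$, then $\C E=\h_\C\cap[\g_\C,\g_\C]$ is defined over $\R$. We can therefore choose the triple over $\R$. Then $\h=\spn\{E,bw_++cZ\}$ with $bc\ne0$, which is B3.

If $\kappa=1$, then $\h\cap\fn_1$ is a non-central line, and an inner automorphism takes it to $\R w_+$. The centralizer of $w_+$ is $\spn\{E,w_+,Z\}$, so $\h=\spn\{w_+,E+c'Z\}$. If $c'=0$, then $E$ has rank one on $V$, which is impossible. Using the automorphisms $\exp(t\Delta)$ we make $c'=\pm1$. This gives B2 and A4.

\case{Case 3: $\h=\R T\ltimes\fu$, where $\fl=\R T$.}
We first exclude two configurations.

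Suppose that $\fu=\R X$ with $X$ of type $(3,1)$. Then $\fl_\C$ is spanned by $T'=D_1+D_2$, and $V_\C^X$ is spanned by $X^2V_\C$ and a vector $\bar z$ with $T'z=0$. The element $Xz\in\h_\C$ has $T'$-eigenvalue $2$, so it is a multiple of $X$. Adding a multiple of $T'$ to $z$ makes $Xz=0$. By Lemma \ref{nil}(ii), the pair is reductive.

Suppose that $\tr(\ad T|_\fu)=0$. Then $\dim\fu=2$, and $\fl_\C$ is spanned by $T'=D_1-D_2$. Choose $y$ in \eqref{cyc} with $T'y=0$. The eigenvalues $\pm4$ of $T'$ do not occur in $\g_\C$. So $E_1^2y=E_2^2y=0$, and the pair is reductive.

Thus $\tr\ad T=\tr(\ad T|_\fu)\ne0$. The ideal $\g'=\ker(\tr\ad)$ satisfies $\g=\R T\ltimes\g'$ and $\g'\cap\h=\fu$. An invariant complement for $(\g',\fu)$ would be a $\fu$-invariant complement for $(\g,\h)$. So $(\g',\fu)$ is non-reductive, and by Cases 1 and 2 it is B1, A4, B2 or B3.

By Whitehead's lemma, $\ad T|_{\g'}=\ad x+\delta$, where $x\in\g'$ and $\delta$ kills $\Sl_2$. Then $\delta$ acts by a scalar $a$ on $\R^2$ and by a scalar $b$ on $Z$, with $b=2a$ if $\kappa=1$. The image of $\fu$ in $\Sl_2$ is preserved, so $x$ has no $F$-component. The line $\fu\cap[\g',\g']=\R E$ is preserved for B1 and B3, and the line $\fu\cap\fn_1=\R w_+$ is preserved for A4 and B2. So $x$ has no $w_-$-component either.

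Let $t$ be the $D$-component of $x$. The trace of $T$ on $V$ is $2(a-t)$ for B1 and B3, and $3(a-t)$ for A4 and B2. Hence $a=t$. For B3, the invariance of $\fu$ gives $b=2t$. In all cases
\[
\ad T|_{\g'}\in t\ad(D+\Delta)+\spn\{\ad E,\ad w_+\},\qquad t\ne0 .
\]
The terms in $\ad E$ and $\ad w_+$ are removed by adding an element of $\fu$ to $T$ and, for B1, by conjugating with $\exp(c\ad w_+)$. Therefore B1, A4, B2, B3 extend to B4, A5, B5, B6 respectively. This completes the classification. \qed

\section{The Computations in Dimension Five}

We prove the algebraic part of Theorem \ref{five}.

\case{The pairs C1--C3.}
Fix $(\xi_0,e_0)\in Q$ with $e_0$ perpendicular to $W_0=\ker\xi_0$, and let $X$ span $\Lambda^2W_0$. The isotropy algebra consists of the $(\varphi,\omega)\in\g$ with
\begin{equation}\label{iso}
\varphi W\subset W_0,\qquad \varphi e_0+\iota_{\xi_0}\omega=0 .
\end{equation}
For C1 and C2, the element $X$ is central in $\h$, so an invariant complement would contain $[X,\g]$. But $X\in[X,\g]$.

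For C3, grade $\g$ by the element of $\h$ that projects $W$ onto $W_0$ along $e_0$. An invariant complement would contain $\g_{-1}=\operatorname{Hom}(W_0,\R e_0)$, and hence the four-dimensional space $[\h_1,\g_{-1}]\subset\g_0$. But $\dim\g_0/\h_0=1$. So all three pairs are non-reductive.

\case{Preliminary reductions.}
Let $(\g,\h)$ be a non-reductive metric pair of dimension five. Let $\fs\not\cong\Sl(2,\R)$ be a simple ideal of a Levi factor. Let $\pi:\g\to\fs$ be the projection, $\fj$ its kernel, and $V'$ the image of $\fj$ in $V$. Then
\begin{equation}\label{jj}
V/V'=\fs/\pi(\h),\qquad \h\cap\fj\subset\Lambda^2V'.
\end{equation}
The algebra $\fa=\fl\ltimes\fu$ preserves every ideal of $\g$. Since $\fu\ne0$, it also preserves the non-zero totally null subspace $V^\fu\cap\fu V$. So it lies in a maximal parabolic subalgebra of $\so(V)$. Hence $\dim\fa\le7$, a Levi factor of $\fa$ has dimension at most three, and $\dim\g\le12$.

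Suppose that $\pi(\h)=\fs$. Then $\fs=\su(2)$, and $\h$ contains a copy of $\su(2)$. This copy fixes a null vector, so $V=\R^3\oplus\R^{1,1}$ and $\fu\cong\R^3$ is the abelian algebra of null rotations. Choose an $\su(2)$-fixed $y\in\g$ whose class generates the $\fu$-module $V$. By Lemma \ref{embed}, $\fu^3\g=0$ and the five-dimensional irreducible module does not occur in $\g$. So the quotient $\fu^2y$ of $S^2\fu$ is a line, and $\R y+\fu y+\fu^2y$ is an invariant complement. This is a contradiction.

Thus $\pi(\h)\ne\fs$. By Lie's classification of transitive algebras in one and two variables (see \cite{GKO}), $\fs$ has no subalgebra of codimension one. The only subalgebras of codimension two are
\begin{equation}\label{lie}
\so(2)\subset\su(2),\qquad\text{Borel}\subset\Sl(2,\C),\qquad\text{maximal parabolic}\subset\Sl(3,\R).
\end{equation}
In particular $\dim V'\le3$.

\case{Case 1: $[\fs,\fj]=0$.}
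We show that this case does not occur. Put $\h_\fs=\h\cap\fs$ and $V_\fs=\fs/\h_\fs\subset V$. The algebra $\h_\fs$ maps $V$ into $V_\fs$, so it is traceless on $V_\fs$. Hence $\h_\fs$ is a proper unimodular subalgebra of $\fs$ of codimension at most five.

\case{Subcase 1.1: $\fs=\su(2)$.}
The nilpotent derivations in $\fu$ kill $\fs$. If $\h_\fs$ is a line, then $V_\fs$ is the image of a semisimple skew map, so it is a non-degenerate plane. Then $\fu=\R X$ with $X$ of type $(3,1,1)$, and Lemma \ref{nil}(ii) gives an invariant complement.

Let $\h_\fs=0$. Then $\fu V$ lies in the plane $V_\fs^\perp$, so $\fu=\R X$ and $V^X=V_\fs$. If $X$ has type $(3,1,1)$, Lemma \ref{nil}(ii) applies again. If $X$ has type $(2,2,1)$ and $X^2\g=0$, then suitable $y_1,y_2,Xy_1,Xy_2$ and an element of $\fs$ span an invariant complement.

Otherwise, by Lemma \ref{nil}(iii), $X$ belongs to a triple $X,D,F$, which must lie in $\fj$. Since $\bar D\in V^X$, there is $k\in\fs$ with $D+k\in\h$. The relation $[D+k,X]=2X$ says that $D+k$ has trace $2$ on the plane $XV\subset V_\fs$. But $D+k$ acts on $V_\fs$ as $\ad k$, which has imaginary eigenvalues.

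\case{Subcase 1.2: $\fs=\Sl(2,\C)$, or $\fs_\C$ is $\Sl(3,\C)$ or $\so(5,\C)$.}
In the last two cases we complexify. Suppose that $\h_\fs$ contains the nilradical $P$ of a parabolic subalgebra, with $P$ abelian and $\dim P\ge2$. Then $[P,[P,\g]]\subset P$, which contradicts Lemma \ref{nil}(i). We list the remaining possibilities for $\h_\fs$.

For $\Sl(2,\C)$, the real unimodular subalgebras that remain are $\R E$, the non-zero subalgebras of a Cartan subalgebra, $\su(2)$ and $\Sl(2,\R)$. In the first case $E$ has rank three on $V$, which is impossible.

In the two algebras of rank two, let $\h_\fs$ be solvable. It lies in a Borel subalgebra with nilradical $\fn$, and by unimodularity it does not project onto the Cartan subalgebra. For $\so(5,\C)$ it therefore contains $\fn$. For $\Sl(3,\C)$ it either contains $\fn$ or meets it in a plane spanned by $E_{13}$ and $aE_{12}+bE_{23}$, and unimodularity then forces $ab=0$. In each case it contains some $P$.

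Let $\h_\fs\subset\so(5,\C)$ be non-solvable. It has dimension at least five and a three-dimensional Levi factor, so it lies in a maximal parabolic subalgebra. Under that Levi factor, the two maximal parabolics split into modules of dimensions $3+1+3$ and $3+1+2+1$. So $\h_\fs$ either contains $\fn$, and hence some $P$, or is the subalgebra $3+1+1$, which is not unimodular. For $\Sl(3,\C)$, the non-solvable subalgebras that remain are $\so(3,\C)$, $\Sl(2,\C)$ and $\gl(2,\C)$.

In every surviving case, no algebra between $\h_\fs$ and its normalizer has a non-zero ideal of nilpotent elements. So $\fu$ kills $\fs$ and $V_\fs$. Also $V_\fs$ either has dimension at least four, or is the only non-trivial $\h_\fs$-summand of $V$ and so is non-degenerate of dimension three. Hence $\fu=0$, a contradiction.

\case{Case 2: $[\fs,\fj]\ne0$ and $\dim V'\le2$.}
A non-trivial real $\fs$-module has dimension at least three. By \eqref{jj}, $\dim V'=2$, $\h\cap\fj$ is a line $\R X$, and $\fj=\R^3$ is irreducible and abelian. Thus $\fs$ is $\su(2)$ or $\Sl(3,\R)$. For $\su(2)$ we have $\h=\R X$ and $X\notin[X,\g]$, so the pair is reductive.

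Let $\fs=\Sl(3,\R)$. Then $\pi(\h)$ has codimension one in the stabilizer $\gl_2\ltimes P$ of the line $\R X$, where $P=\R^2$. So it is a Borel subalgebra or $\Sl_2\ltimes P$. In the first case $\operatorname{diag}(1,0,-1)$ gives trace $-5$ on $V$, which is impossible.

In the second case, conjugating by $\exp(\ad\fj)$, we may assume that $\Sl_2\subset\h$. Then $\h$ is determined by an $\Sl_2$-equivariant map $c:P\to\fj/\R X$, whose graph it contains modulo $X$. If $c=0$, then $P\subset\h$ contradicts Lemma \ref{nil}(i). Any two non-zero maps $c$ are proportional, and so are related by rescaling $\fj$. There is therefore only one such metric pair, and it is C2. This argument for $\Sl(3,\R)$ did not use non-reductivity.

\case{Case 3: $[\fs,\fj]\ne0$ and $\dim V'=3$.}
Here $\pi(\h)\subset\fs$ is as in \eqref{lie}. The plane $\Pi=V'^\perp\cong(V/V')^*$ is irreducible under $\h$, so it is non-degenerate or totally null. Taking the elliptic part of a suitable element of $\h$, we get a semisimple $J\in\fa$ whose eigenvalues are imaginary and equal $\pm i$ on $\Pi$.

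Suppose that $\Pi$ is non-degenerate. Then $\fu=\R X\subset\so(V')$. The normalizer of $\R X$ in $\so(V')$ has only real eigenvalues, so $J\in\so(\Pi)$ and $J$ is central in $\fa$. The $X$-invariant space $J\g$ maps isomorphically onto $\Pi$, so $X$ kills it. By Lemma \ref{nil}(ii), the pair is reductive.

So $\Pi$ is totally null and $\fa\subset\gl(\Pi)\ltimes\fw$. Here $\fw=\Lambda^2V'$ is a Heisenberg algebra with centre $\R X=\Lambda^2\Pi$. Since $\Pi$ is irreducible, $\fu\subset\fw$, and the only $\h$-invariant subalgebras of $\fw$ are $0$, $\R X$ and $\fw$.

\case{Subcase 3.1: $\fs\ne\su(2)$.}
The algebra $\pi(\h)$ acts on $V/V'$ with a two-dimensional kernel, and its image contains the identity. Hence $\fw\subset\h$, $\h\cap\fj=\R X$ and $\dim\fj=4$. An element of $\h$ that is the identity on $\Pi$ has trace $4$ on $\g$. So $\g'=\ker(\tr\ad)$ is a transitive ideal of codimension one, and $\fj\cap\g'$ is a non-trivial three-dimensional $\fs$-module containing $X$. Thus $\fs=\Sl(3,\R)$, and $(\g',\h\cap\g')$ is C2 by Case 2.

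As $\g$ is not unimodular, $\g=\gl(W)\ltimes\Lambda^2W$. Write $\h=(\h\cap\g')\oplus\R T$, where $T$ commutes with $\Sl(W_0)$. Modulo $X$, the element $T$ acts by scalars $a$ on $e_0$ and $b$ on $W_0$. Its eigenvalues on $\operatorname{Hom}(\R e_0,W_0)$ and on $e_0\wedge W_0$ are $b-a$ and $b+a$. They must agree by \eqref{iso}. So $a=0$, and the pair is C3.

\case{Subcase 3.2: $\fs=\su(2)$ and $\fu=\R X$.}
Now $\fa=\R J\oplus\R X$ is abelian, and $\g=J\g\oplus\h\oplus\R y$ with $Jy=0$. We have $Xy\in\h$. Also $Xy\ne0$, since otherwise $J\g\oplus\R y$ is an invariant complement. The element $Xy=[X,\Lambda(y)]$ is orthogonal to $J$ for the trace form of $\so(V)$, so it is a multiple of $X$.

It follows that $\h=\fa$, that $\dim\fj=4$, and that $\ad y$ has a non-zero real eigenvalue on $\fj$. So the solvable ideal $\fj$ is not abelian, and hence is not irreducible under $\fs$. Therefore $\g=(\so(3)\oplus\R\,\mathrm{Id})\ltimes\R^3$, with $X\in\R^3$. Since $J$ commutes with $X$, conjugation by a translation takes it, modulo $X$, to a rotation about the axis $\R X$. This is C1.

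\case{Subcase 3.3: $\fs=\su(2)$ and $\fu=\fw$.}
Now $\h=\R J\ltimes\fw$, $\fw\subset\fj$ and $\dim\fj=6$. If $\fj$ were not solvable, it would be the direct sum of a three-dimensional simple algebra and the abelian module $\R^3$, and could not contain $\fw$. So $\fj$ is the radical.

The ideal $[\g,\fj]$ contains $\fw$ and maps onto $\fw V=V'$, so it equals $\fj$. Hence $\fj$ acts trivially on the composition factors of the $\g$-module $\fj$. The eigenvalues of $J$ are $0,\pm i$ on $\fs$, and the same, each twice, on $\fj$. So there are two composition factors, both $\R^3$, and $[\fj,[\fj,\fj]]=0$.

Choose $y\in\fj\setminus\h$ with $Jy=0$. Choose $i$-eigenvectors $a\in\fw_\C$ and $p\in\g_\C\setminus\fj_\C$ of $J$, and denote their complex conjugates by $a^*,p^*$. Then $[a,p]=0$, since $2i$ is not an eigenvalue. Also $[a^*,p]=\lambda y+\mu X$ with $\lambda\neq0$, and $[a^*,a]$ is a non-zero multiple of $X$. By rescaling $p$ and adding a multiple of $a$, we arrange that $[a^*,p]=y$. Then $p,p^*,y,[a,y],[a^*,y]$ span a $\fw$-invariant complement. So this subcase does not occur. \qed

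\section{Global Results}

\begin{proof}[Proof of the topological claims in Theorems \ref{four} and \ref{five}]
Write the universal cover as $\tilde G/\tilde H$, with $\tilde G$ simply connected and $\tilde H$ closed and connected. It is determined by the pair. By Mostow's theorem \cite{Mos}, it is diffeomorphic to a vector bundle over $K/L$, where $K\supset L$ are maximal compact subgroups of $\tilde G$ and $\tilde H$. If all simple ideals of the Levi factor are $\Sl(2,\R)$, then $K$ is trivial and the cover is $\R^n$. For C1--C3 the cover is $Q$.
\end{proof}

The next proof uses the Gauss map and Furstenberg's compactness argument, as in \cite{BGZ}. It also uses the following part of \cite[Theorem A]{BGZ}. Suppose that a symmetric bilinear form on a real Lie algebra $\g$ is annihilated by every nilpotent element in the Lie algebra of the Zariski closure of the inner automorphism group. Then it is annihilated by $\ad x$ for every $x$ in the radical of $\g$.

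\begin{proof}[Proof of the first part of Theorem \ref{vol}]
Let $\mathcal E\subset S^2\g^*$ be the span of the $G$-orbit of $\langle\,,\rangle$. The points of this orbit are the forms $(X,Y)\mapsto\eta_p(X,Y)$, for $p\in G/H$. We claim that $G$ has bounded image in $GL(\mathcal E)$. This is clear if the functions $\eta(X,X)$ are bounded.

If the volume is finite, it pushes forward to a finite invariant measure $\nu$ on $\mathcal E$ whose support spans $\mathcal E$. Suppose that $\|g_k\|\to\infty$ and $g_k/\|g_k\|\to g_\infty\neq0$. Then $|g_kv|\to\infty$ for $v\notin\ker g_\infty$. By invariance and Fatou's lemma, $\nu(\mathcal E\setminus\ker g_\infty)\le\nu\{|v|>R\}$ for every $R$. So $\nu$ is supported in a proper subspace. This contradiction proves the claim.

Thus the Zariski closure of $\Ad(G)$ preserves a positive definite form on $\mathcal E$. The nilpotent elements of its Lie algebra therefore lie in
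\[
\fd=\{\delta\in\operatorname{Der}(\g):\ \delta\text{ annihilates }\mathcal E\}.
\]
The elements of $\fd$ are skew for $\langle\,,\rangle$, and $\fd$ is a $\g$-module under $z\cdot\delta=[\ad z,\delta]=-\ad(\delta z)$. The ideal $I=\{x:\ad x\in\fd\}$ contains $\delta z$ for all $\delta\in\fd$ and $z\in\g$. By the theorem just quoted, it also contains the radical. So $\g=\fk\ltimes I$ with $\fk$ semisimple or zero.

For $\delta\in\fd$, define the two-form $\tau_\delta(x,y)=\langle\delta x,y\rangle$. Let $\theta_\delta=d\tau_\delta$ be its Chevalley--Eilenberg differential, so that $-\theta_\delta(x,y,z)$ is the cyclic sum of $\tau_\delta([x,y],z)$. Since $\delta$ is a derivation and $\ad(\delta y)$ is skew,
\[
\tau_\delta([x,y],z)=\langle[\delta x,y],z\rangle+\langle[\delta y,z],x\rangle .
\]
Summing cyclically gives $-\theta_\delta(x,y,z)=2\tau_\delta([x,y],z)+2\langle[\delta z,x],y\rangle$. Equivalently,
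\begin{equation}\label{key}
\tfrac12\theta_\delta(z,x,y)=\langle[x,\delta z],y\rangle+\langle\delta z,[x,y]\rangle .
\end{equation}
The right side vanishes for $x\in I$, so $\theta_\delta$ descends to $\g/I\cong\fk$.

Equation \eqref{key} also says that $\frac12\iota_z\theta_\delta=\tau_{z\cdot\delta}-d\langle\delta z,\cdot\rangle$. Applying $d$ and Cartan's formula gives
\[
\theta_{z\cdot\delta}=\tfrac12\mathcal L_z\theta_\delta .
\]
Both $\delta\mapsto z\cdot\delta$ and $\mathcal L_z$ define representations of $\g$. Computing $\theta_{[z,w]\cdot\delta}$ in two ways, we find that $\frac12\mathcal L_{[z,w]}\theta_\delta=\frac14\mathcal L_{[z,w]}\theta_\delta$. So the restriction of $\theta_\delta$ to $\fk$ is invariant as well as exact. On a semisimple Lie algebra such a form is zero. Hence $\theta_\delta=0$.

Let $\fd\g$ be the span of all $\delta z$. It is an ideal of $\g$. By \eqref{key}, we now have $\langle[x,j],y\rangle=-\langle j,[x,y]\rangle$ for all $j\in\fd\g$. As $\h$ is the kernel of $\langle\,,\rangle$, the space $\fd\g\cap\h$ is an ideal of $\g$. By effectiveness it is zero.

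Choose a complement that contains $\fd\g$. It is invariant under $\fd$, and $\fd$ contains the Lie algebra of the unipotent radical of the Zariski closure of $\Ad(H)$. By Lemma \ref{unip}, $G/H$ is reductive.
\end{proof}

\section{The Examples}

\begin{proof}[Proof of Theorem \ref{full}]
In each case we take a connected open set $\Omega$ in a symmetric space whose local Killing fields all come from one Lie algebra $\hat\g$. The Killing fields of the universal cover $\tilde\Omega$ are the lifts of elements of $\hat\g$. A lift is complete exactly when the flow downstairs preserves $\Omega$. So the isometry algebra of $\tilde\Omega$ is the stabilizer of $\Omega$ in $\hat\g$. Once the pair is identified, Theorem \ref{four} gives $\tilde\Omega\cong\R^4$.

\case{B4.} Give the Killing metric to the space $SL(3,\R)/GL(2,\R)$ of non-incident pairs $(p,\ell)$ of a point and a line in $\R P^2$. A local Killing field vanishing at a point preserves the curvature there, so it induces a derivation of $\Sl(3,\R)$, which is inner. Hence $\hat\g=\Sl(3,\R)$. Fix a line $\ell_\infty$, and define $\Omega$ by $p\notin\ell_\infty$ and $\ell\ne\ell_\infty$. This is an orbit of the affine group, whose Lie algebra $\gl_2\ltimes\R^2$ is maximal in $\hat\g$ and so is the stabilizer. The isotropy algebra at $(0,w_-+\R w_+)$ is $\spn\{E,D+\Delta\}$.

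\case{B5.} Write $\R^{3,2}=\Pi\oplus\R e\oplus\Pi^*$, where $\Pi=\R^2$ and $\Pi^*$ are dual totally null planes and $e$ is a unit vector orthogonal to both. The quadric of unit vectors has signature $(2,2)$, and $\hat\g=\so(3,2)$. Let $\Omega$ be the complement of $\Pi^\perp$ in this quadric. It is a proper subset, since $e\in\Pi^\perp$. By Witt's theorem it is an orbit of the stabilizer of $\Pi$, whose Lie algebra $\gl_2\ltimes\fn_1$ is maximal. Take $\xi\in\Pi^*$ with kernel $\R w_+$. The isotropy algebra at $e+\xi$ contains $E$ and $D+\Delta$. An invariant complement would contain $F$, and hence $E$. So the pair is non-reductive, and by Theorem \ref{four} it is B5.

\case{B6.} In the flat space $\Pi\oplus\Pi^*$, let $\Omega$ be the complement of $\Pi$. Its stabilizer is $\gl(\Pi)\ltimes(\Pi\oplus\Lambda^2\Pi)=\gl_2\ltimes\fn_0$, which is transitive on $\Omega$. After rescaling $Z$, the isotropy algebra at $\xi$ is $\spn\{E,w_++Z,D+\Delta\}$.
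\end{proof}

\begin{example}[End of the proof of Theorem \ref{vol}]
Let $N$ be the simply connected group with Lie algebra $\HH\oplus\Lambda^2\HH$, where $[v,w]=v\wedge w$ for $v,w\in\HH=\R^4$ and $\Lambda^2\HH$ is central. Let $G=Sp(1)\ltimes N$, where $Sp(1)$ acts by left multiplication. Write $\fk\cong\im\HH$ for its Lie algebra, and put $e=1\in\HH$. We have $\Lambda^2\HH=\Lambda^+\oplus\Lambda^-$, where $\fk$ acts irreducibly on $\Lambda^+$ and trivially on $\Lambda^-$. Neither summand contains a non-zero decomposable bivector.

Let $\h=\im\HH\oplus\Lambda^2\im\HH$, so that $V=\fk\oplus\R e\oplus(e\wedge\im\HH)$. For $v,w\in\im\HH\subset\h$ and $x\in\fk$, the non-zero isotropy actions are
\[
v:\ x\mapsto(x,v)e,\quad e\mapsto-e\wedge v;\qquad
v\wedge w:\ x\mapsto(x,v)\,e\wedge w-(x,w)\,e\wedge v,
\]
where $(\,,)$ is the Euclidean product. These maps are skew for the metric whose non-zero products are $\eta(e,e)=1$ and $\eta(x,e\wedge v)=(x,v)$.

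Suppose that $\fm$ is an invariant complement. Since $\Lambda^2\im\HH$ is central in $\h$, we have $\fm\supset[\Lambda^2\im\HH,\g]=\Lambda^+$. Counting dimensions gives $\fm\cap\Lambda^2\HH=\Lambda^+$. Now $\fm$ contains an element $e+v_0+\omega$ with $v_0+\omega\in\h$. It therefore contains the non-zero decomposable bivectors $v\wedge(e+v_0)$, for $0\ne v\in\im\HH$. This is a contradiction, so the pair is non-reductive.

We have $G/H\cong S^3\times\R\times\Lambda^-$, and the central subgroup $\Lambda^-$ acts by translation of the last factor. Dividing by a lattice in $\Lambda^-$ gives a non-reductive space $M\cong S^3\times\R\times T^3$ of signature $(4,3)$.

To make it simply connected we embed the central torus in a compact group, as is done for the compact spaces in \cite{BGZ}. Identify $T^3$ with a maximal torus of $K'=SU(2)^3$, with Lie algebra $\mathfrak t$, and form
\[
M'=(M\times K')/T^3\cong(S^3)^4\times\R .
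\]
The connected group $G\times K'$ acts transitively with discrete kernel, which we divide out. The isotropy algebra is $\h\oplus\mathfrak t'$, where $\mathfrak t'$ is a diagonal copy of $\mathfrak t$. The isotropy module $V\oplus\mathfrak t^\perp$ has an invariant metric. Given an invariant complement, its $\mathfrak t'$-fixed part would project to an invariant complement to $\h$ in $(\g\oplus\mathfrak t)/\mathfrak t'\cong\g$. So $M'$ is non-reductive. \qed
\end{example}

By Theorem \ref{four}, reductivity in dimension at most four depends only on the pair $(\g,\h)$. The bound four is optimal.

\begin{example}
Let $V=\Pi\oplus\R e\oplus\Pi^*$ be flat $\R^{3,2}$. Let $\fw=\Lambda^2(\Pi\oplus\R e)$, whose centre is spanned by $X=w_+\wedge w_-$. Define $\varphi:V\to\fw$ by $\varphi(v)=\eta(v,w_+)\,w_+\wedge e$, and put
\[
\g=\{(\varphi(v)+tX,v):\ v\in V,\ t\in\R\}\subset\fw\ltimes V,\qquad \h=\R X .
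\]
The space $\g$ contains the derived algebra of $\fw\ltimes V$, so it is an ideal. The graph of $\varphi$ is an $\h$-invariant complement, so the pair is reductive.

Let $G$ be the closed group generated by $\exp\g$ and a lattice in $\exp\fw$. It has Lie algebra $\g$ and is transitive on $V$, and its isotropy group $H$ is Zariski dense in $\exp\fw$. An $H$-invariant complement would be the graph of a $\fw$-equivariant map $\varphi'$ congruent to $\varphi$ modulo $X$. Take $\xi\in\Pi^*$ with $\xi(w_+)=1$ and $\xi(w_-)=0$. Then $w_-\wedge e$ kills $\xi$ but does not commute with $\varphi'(\xi)$. So $G/H$ is non-reductive.
\end{example}

\section{Concluding remarks}

In dimension five we have determined the simply connected manifolds and all the pairs with a non-contractible model. We have not listed the pairs whose model is $\R^5$. We have also not found the least dimension in which a simply connected non-reductive space of a connected group is the product of a line and a compact manifold. By the theorems of section 2, it lies between six and thirteen.

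\begin{thebibliography}{99}
\bibitem{BGZ} O. Baues, W. Globke, A. Zeghib, \emph{Isometry Lie algebras of indefinite homogeneous spaces of finite volume}, Proc. London Math. Soc. (3) 119 (2019), 1115--1148.
\bibitem{Bou} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.
\bibitem{CSV} G. Calvaruso, R. Storm, J. Van der Veken, \emph{Parallel and totally geodesic hypersurfaces of non-reductive homogeneous four-manifolds}, arXiv:1809.06631.
\bibitem{CGV} E. Calvi\~no-Louzao, E. Garc\'{\i}a-R\'{\i}o, R. V\'azquez-Lorenzo, \emph{Homogeneous four-manifolds of neutral signature and Lie groups}, arXiv:2612.39424.
\bibitem{FR} M. E. Fels, A. G. Renner, \emph{Non-reductive homogeneous pseudo-Riemannian manifolds of dimension four}, Canad. J. Math. 58 (2006), 282--311; arXiv:math/0406147.
\bibitem{GKO} A. Gonz\'alez-L\'opez, N. Kamran, P. J. Olver, \emph{Lie algebras of vector fields in the real plane}, Proc. London Math. Soc. (3) 64 (1992), 339--368.
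\bibitem{Gu} F. G\"unther, \emph{The local geometry of compact homogeneous Lorentz spaces}, arXiv:1502.02622.
\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. II, Wiley, 1969.
\bibitem{Kom} B. Komrakov Jr., \emph{Einstein--Maxwell equation on four-dimensional homogeneous spaces}, Lobachevskii J. Math. 8 (2001), 33--165.
\bibitem{Mos} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. 77 (1955), 247--278; II, 84 (1962), 466--474.
\bibitem{OV} A. L. Onishchik, E. B. Vinberg, \emph{Lie Groups and Algebraic Groups}, Springer, 1990.
\bibitem{The} D. The, \emph{Invariant Yang--Mills connections over non-reductive pseudo-Riemannian homogeneous spaces}, arXiv:0710.1865.
\end{thebibliography}

\end{document}
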